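# Microwave-Driven SET-Box with Superconducting Island: Exact Staircase and Cross-over Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary charge of an irradiated single-electron tunneling box (SET-box) is calculated with every quasiparticle level, phonon scattering and recombination retained. For a large island at zero temperature the whole $\langle Q\rangle$–$Q_g$ characteristic is given by a continued fraction. Its 2e-periodic part survives at every finite amplitude, and its decay law changes at the photon energy $\hbar\omega=2\Delta$. For $\Delta<\hbar\omega<2\Delta$ its maximum is a Lorentzian in the amplitude, independent of the recombination rate. This gives the cross-over amplitude in closed form. For $\hbar\omega>2\Delta$ it decays exponentially. At $Q_g=e/2$ the decay is exponential in both ranges, so a centered step does not imply 1e-periodicity. Bounds for islands of finite size are also proved.

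## I. Introduction

A metallic island behind a tunnel junction of resistance $R_T\gg h/e^2$ holds a well-defined number of electrons at low temperature. In the SET-box this number is set by a gate charge $Q_g$, and the mean island charge $\langle Q\rangle$ forms a staircase. On a superconducting island an unpaired electron costs the gap energy $\Delta$, and the period of the staircase doubles from $e$ to $2e$ [1–4].

Hädicke and Krech [5] added a voltage $V_1\cos\omega t$ and found that irradiation drives the box back toward 1e-periodicity. Their numerical solution placed the cross-over near $a=eV_1/\hbar\omega\approx0.1$, and they stated that no analytical formula for it can be given. Their master equation contains only the charge. An odd island carries one quasiparticle and an even island none, which amounts to instantaneous recombination.

Photon-assisted parity changes have since been studied in transistors [6,7], qubits [8] and photon detectors [9]. Recombination has turned out not to be instantaneous. Maisi et al. [10] measured 8 kHz for one pair, against 150 kHz for escape through the junctions. They described the island by a master equation in charge and quasiparticle number, which was solved numerically there and in Ref. [11]. Heimes et al. [12] derived energy-resolved kinetic equations and closed them with a factorized, parity-projected distribution. To my knowledge, neither an exact staircase at finite recombination rate nor the decay law of its 2e-periodic part has been obtained.

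The purpose of this paper is to supply both. The staircase is Eq. (12), the bounds on its 2e-periodic part are Eq. (17), and the cross-over laws are Eqs. (19)–(21). These results are exact in the limit of a large island. Section V gives bounds that do not require this limit.

## II. Superconducting Box with Quasiparticles

With $n$ excess electrons and $q=Q_g/e$, the charging energy is $E_n=E_C(n-q)^2$. The quasiparticle levels $k$, counted with spin and branch, have energies $\epsilon_k\ge\Delta$. The number of levels below $E$ is
$$M(E)=2\nu_0\mathcal V\sqrt{E^2-\Delta^2}+O(1),\tag{1}$$
where $\nu_0$ is the normal density of states and $\mathcal V$ is the volume. A state of the box consists of $n$ and the occupations $x_k\in\{0,1\}$. The quasiparticle number is $N=\sum_kx_k$.

The lead and the phonons are at zero temperature, and we assume
$$\Delta<E_C,\qquad \Delta<\hbar\omega<\Delta+E_C .$$
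This range contains the case $\Delta=0.8E_C$, $\hbar\omega=E_C$ of Ref. [5].

As in Refs. [5,13], the irradiation replaces the Fermi function of the lead by
$$F(E)=\sum_{r=-\infty}^{\infty}J_r^2(a)\,\Theta(r\hbar\omega-E),\qquad\Theta(0)=\tfrac12 .\tag{2}$$
This function is nonincreasing and obeys $F(E)+F(-E)=1$. From $\sum_rr^2J_r^2=a^2/2$ we have $F(E)\le a^2/4$ for $E>0$. Moreover $F=J_1^2+O(a^4)$ for $0<E<\hbar\omega$, and $F=O(a^4)$ for $E>\hbar\omega$.

A tunneling event $n\to n\pm1$ changes the occupation of one level $k$. Its rate is
$$\gamma F\big(E_{n\pm1}-E_n+(1-2x_k)\epsilon_k\big),\qquad \gamma=(2e^2R_T\nu_0\mathcal V)^{-1}.\tag{3}$$
Summing over empty levels gives the usual photon-assisted NIS rate. The constant $\gamma$ is the escape rate of the odd electron [4].

By phonon emission, two quasiparticles in $j,k$ recombine at the rate $R_{jk}$. A quasiparticle in $k$ drops to an empty lower level $j$ at the rate $W_{kj}$. The standard rates are [14]
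$$R_{jk}=R\,\frac{(\epsilon_j+\epsilon_k)^2}{8\Delta^2}\Big(1+\frac{\Delta^2}{\epsilon_j\epsilon_k}\Big),\qquad
W_{kj}=R\,\frac{(\epsilon_k-\epsilon_j)^2}{8\Delta^2}\Big(1-\frac{\Delta^2}{\epsilon_j\epsilon_k}\Big).\tag{4}$$
Here $R\propto1/\mathcal V$ is the recombination rate of one pair at the gap edge. The rate $R_{jk}$ increases with both energies, and $R_{jk}\ge R$, $R_{jk}\ge W_{kj}$. All rates are averaged over spin and branch, so branch imbalance is neglected, as in Ref. [10]. The ratio
$$b=2\gamma/R$$
does not depend on the volume.

To have a finite Markov chain we keep $|n-q|\le n_{\max}$ and $\epsilon_k\le2(n_{\max}+1)E_C$, with any fixed $n_{\max}\ge2$. No final formula contains $n_{\max}$.

Every transition conserves the parity of $n+N$. The physical sector, denoted by $+$, has $n+N$ even. In the other sector, denoted by $-$, it is odd. For $a>0$ each sector is irreducible and has a unique stationary state.

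The shift $(n,q)\to(n+1,q+1)$ preserves all rates and exchanges the sectors. The deviation from 1e-periodicity is therefore
$$D(q)\equiv\frac{\langle Q\rangle(Q_g+e)-\langle Q\rangle(Q_g)}{e}-1=\langle n\rangle_--\langle n\rangle_+ .\tag{5}$$
Since $D(q+1)=-D(q)$, it suffices to consider $0\le q\le1$. We write
$$\delta=E_1-E_0=E_C(1-2q).$$
Without irradiation, $D=1$ for $|\delta|<\Delta$ and $D=0$ for $|\delta|>\Delta$. At $q=1/2$ the reflection $n\to1-n$ gives $D=1-2\langle Q\rangle/e$. The vanishing of this single value is the cross-over criterion of Ref. [5].

## III. Large Box with Irradiation

The size parameter $\mathcal N=\nu_0\mathcal V\Delta$ is typically of order $10^4$. We let $\mathcal N\to\infty$ with the energies, $b$ and $a^2\mathcal N$ fixed. Then $J_1^2M(E)$ tends to
$$S(E)=\tfrac12a^2\nu_0\mathcal V\sqrt{E^2-\Delta^2}\quad(E>\Delta),\qquad S(E)=0\quad(E\le\Delta).\tag{6}$$
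We put $S_0=S(\hbar\omega-\delta)$ and $S_1=S(\hbar\omega+\delta)$. The constants $c,C>0$ below do not depend on $\mathcal N$. The estimates hold in both sectors.

*The quasiparticle number stays bounded.* Let $\mathcal J$ be the total stationary rate of tunneling events. Each link $n\leftrightarrow n+1$ is crossed equally often in both directions. Hence $\mathcal J$ is twice the rate of crossings in a direction, fixed for each link, in which $E_n$ does not decrease. A state has at most two such directions, so
$$\mathcal J\le4\gamma\Big[\sum_kF(\epsilon_k)+\langle N\rangle\Big]\le C\gamma(1+\langle N\rangle).$$
Every quasiparticle lost by recombination was created by tunneling, so $R\langle N(N-1)\rangle\le\mathcal J$. The two inequalities give
$$\langle N^2\rangle\le C,\qquad\mathcal J\le C\gamma.\tag{7}$$

*The quasiparticles collect at the gap edge.* Fix $0<\eta<E_C-\Delta$, and let $N_h$ count the "hot" quasiparticles, those with $\epsilon_k>\Delta+\eta$. There are at least $c\mathcal N$ levels $j$ below $\Delta+\eta/2$. Each of them removes a given hot quasiparticle at a rate of at least $W_{kj}\ge cR$. It does so by scattering if it is empty and by recombination if it is occupied. Only tunneling creates hot quasiparticles. Thus $c\mathcal NR\langle N_h\rangle\le\mathcal J$, and
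$$\langle N_h\rangle\le C/\mathcal N,\tag{8}$$
with $C$ depending on $\eta$.

*Only the charges 0 and 1 remain.* A jump directed away from $\{0,1\}$ costs a charging energy of at least $E_C$. It can create a quasiparticle only by absorbing two or more photons, because $\hbar\omega<\Delta+E_C$. It can remove a quasiparticle that is not hot only by absorbing at least one. The total rate of outward jumps is therefore at most
$$\gamma\Big[\sum_kF(\epsilon_k+E_C)+\langle N_h\rangle+\tfrac14a^2\langle N\rangle\Big]\le C\gamma/\mathcal N.\tag{9}$$
Inward jumps have the same total rate. In a state with $n\notin\{0,1\}$, every level below $E_C$ allows an inward jump at a rate of at least $\gamma/2$, whatever its occupation. These states are thus left at a rate of at least $c\gamma\mathcal N$, and their probability is $O(\mathcal N^{-2})$.

If $|\delta|>\Delta$, the higher of the charge states 0 and 1 is also left at a rate of at least $c\gamma\mathcal N$. By Eq. (7) its probability tends to zero. In this range $\langle n\rangle_\pm\to\Theta(-\delta)$ and $D\to0$. From now on $|\delta|<\Delta$.

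*The limiting distribution.* In a state with $n\in\{0,1\}$ and given $N$, Eq. (3) yields two rates for the transitions $0\leftrightarrow1$. The creation rate is $\gamma[S_n+o(1)]$, and the escape rate is $\gamma N[1+O(a^2)]$. If no quasiparticle is hot, the recombination rate is $\frac12RN(N-1)[1+O(\eta/\Delta)]$.

By Eq. (7) the distributions of $N$ are tight. Let $\pi_N$ be any limit point. We balance the probability currents between the states with at most $N$ quasiparticles and those with more. By Eqs. (8) and (9), hot quasiparticles and other charge states contribute nothing in the limit. Letting first $\mathcal N\to\infty$ and then $\eta\to0$ gives
$$\gamma s_N\pi_N=\gamma(N+1)\pi_{N+1}+\frac R2\big[(N+1)N\pi_{N+1}+(N+2)(N+1)\pi_{N+2}\big].$$
In the sector $+$ the sequence $s_0,s_1,s_2,\dots$ is $S_0,S_1,S_0,\dots$. In the sector $-$ it is $S_1,S_0,S_1,\dots$. With $w_N=N!\,\pi_N$ the balance becomes
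$$b\,s_Nw_N=(b+N)w_{N+1}+w_{N+2}.\tag{10}$$

Suppose that $S_0,S_1>0$. If one $w_N$ vanished, Eq. (10) and nonnegativity would force all of them to vanish. The ratios $c_N=w_{N+1}/w_N$ are thus well defined. They satisfy $c_N=bs_N/(b+N+c_{N+1})$ and $0\le c_N\le s_N$. The map $c_{N+1}\mapsto c_N$ has Lipschitz constant at most $bs_N/(b+N)^2$, which tends to zero. Hence the solution is unique:
$$c_N=\cfrac{bs_N}{b+N+\cfrac{bs_{N+1}}{b+N+1+\cfrac{bs_{N+2}}{b+N+2+\cdots}}}\,.\tag{11}$$
If some $s_N$ is zero, Eq. (10) gives $w_{N+1}=w_{N+2}=\dots=0$ and the fraction terminates. In either case all limit points coincide. The staircase is
$$\boxed{\;\frac{\langle Q\rangle}{e}=\langle n\rangle_+=\frac{\sum_{N\text{ odd}}c_0c_1\cdots c_{N-1}/N!}{\sum_{N\ge0}c_0c_1\cdots c_{N-1}/N!}\;}\tag{12}$$
Exchanging $S_0$ and $S_1$ in this expression gives $1-\langle n\rangle_-$.

For $S_0=S_1$, Eq. (10) is the recursion known from emulsion polymerization [15] and from hydrogen formation on dust grains [16], where it is solved by Bessel functions. In the box the source alternates with the parity, and the observable is the small difference between two such problems.

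Two limits are elementary. For $b\to0$ one has $c_0\to s_0/(1+s_1)$ and $c_1\to0$. Then $\langle n\rangle_+=S_0/(1+S_0+S_1)$, which is the two-state formula of Ref. [5] with one-photon rates. For $b\to\infty$ one has $c_N\to s_N$, a parity-projected Poisson law of the kind assumed in Ref. [12]. With $s=\sqrt{S_0S_1}$ the two limits give
$$D_{b\to0}=\frac1{1+S_0+S_1},\qquad D_{b\to\infty}=\Big[\cosh2s+(S_0+S_1)\frac{\sinh2s}{2s}\Big]^{-1}.\tag{13}$$

## IV. Cross-over in the Large Box

The interval $|\delta|<\Delta$ has a central part $|\delta|<\hbar\omega-\Delta$, where both $S_0$ and $S_1$ are positive. For $\hbar\omega<2\Delta$ it also has two flanks, where one of them vanishes.

On the flank with $S_0=0$, Eq. (10) gives $\langle n\rangle_+=0$ and $\langle n\rangle_-=1/(1+S_1)$. The other flank is its mirror image. Hence, for every $b$,
$$D=\frac1{1+S(\hbar\omega+|\delta|)}\qquad(\hbar\omega-\Delta\le|\delta|<\Delta).\tag{14}$$
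Recombination plays no role here because a second quasiparticle cannot be created.

In the central part, $D$ is the difference of two nearly equal series. We control it by a maximum principle. In each sector let
$$G(z)=\langle z^N\rangle,\qquad H(z)=\langle(-1)^nz^N\rangle=\pm G(-z).$$
These functions are entire because $c_N$ is bounded. Put
$$\beta=\tfrac b2(S_0+S_1),\qquad d=\tfrac b2(S_0-S_1),\qquad S_{\min}=\min(S_0,S_1),$$
so that $\beta-|d|=bS_{\min}>0$. Multiplying Eq. (10) by $z^N/N!$ and summing gives the first equation below. The substitution $z\to-z$ gives the second:
$$(1+z)G''+bG'=\beta G+dH,\qquad(1-z)H''-bH'=\beta H+dG.\tag{15}$$

These equations are the same in both sectors. The boundary values are $G_\pm(1)=1$, $H_\pm(-1)=\pm1$ and $H_\pm(1)=1-2\langle n\rangle_\pm$. Define
$$g=-\tfrac12\operatorname{sgn}(d)\,(G_+-G_-),\qquad h=\tfrac12(H_+-H_-),$$
with $\operatorname{sgn}0=1$. Then $g(1)=0$, $h(-1)=1$ and $h(1)=D$. Moreover $A(g,h)=B(g,h)=0$, where
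$$\begin{aligned}A(g,h)&=(1+z)g''+bg'-\beta g+|d|h,\\ B(g,h)&=(1-z)h''-bh'-\beta h+|d|g.\end{aligned}\tag{16}$$

This is a weakly coupled system [17], and it has the following comparison property. *If smooth functions $u,v$ on $[-1,1]$ satisfy $A(u,v)\le0$, $B(u,v)\le0$, $u(1)\ge0$ and $v(-1)\ge0$, then $u,v\ge0$.*

To prove this, suppose that the smallest value taken by $u$ or $v$ is $-m<0$. Assume first that $u$ takes it, necessarily at some $z<1$. At an interior point $u'=0$ and $u''\ge0$. At $z=-1$ the coefficient of $u''$ vanishes and $u'\ge0$. In both cases $A\ge(\beta-|d|)m>0$, a contradiction. If $v$ takes the minimum, the same argument applies to $B$, using $v'\le0$ at $z=1$.

We now compare $(g,h)$ with three explicit pairs.

(i) Let $t=b/(b+2\beta)$, $\bar g=(1-t)(1-z)/2$ and $\bar h=\bar g+t$. Since $b\bar g'=-\beta t$, we find $A=-bS_{\min}\bar h\le0$ and $B=-bS_{\min}\bar g\le0$. The comparison property applied to $(\bar g-g,\bar h-h)$ gives $D\le\bar h(1)=t$.

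(ii) Let $\bar g=\bar h=e^{-\mu(1+z)}$, where $\mu>0$ solves $2\mu^2+b\mu=bS_{\min}$. Then $A=[(1+z)\mu^2-b\mu-bS_{\min}]\bar g\le0$ and $B=[(1-z)\mu^2+b\mu-bS_{\min}]\bar g\le0$. Hence $D\le e^{-2\mu}$.

(iii) The function
$$Y_b(X)={}_0F_1(;b;bX)=\sum_{N\ge0}\frac{X^N}{N!\prod_{i=0}^{N-1}(1+i/b)}$$
solves $XY''/b+Y'=Y$. Let $h_0(z)=Y_b\big(\beta(1-z)/b\big)/Y_b(2\beta/b)$. Then $A(0,h_0)=|d|h_0\ge0$, $B(0,h_0)=0$ and $h_0(-1)=1$. The comparison property applied to $(g,h-h_0)$ gives $D\ge h_0(1)$. For $d=0$ it can be applied with both signs, so equality holds.

Altogether,
$$\boxed{\;\frac1{Y_b(S_0+S_1)}\le D\le\min\Big\{\frac1{1+S_0+S_1},\ \exp\Big[-\frac{\sqrt{b^2+8bS_{\min}}-b}{2}\Big]\Big\}\;}\tag{17}$$
By Eq. (14) and $Y_b(X)\ge1+X$, this also holds on the flanks. Thus $D>0$ throughout $|\delta|<\Delta$. No finite amplitude removes or inverts the parity effect. A cross-over amplitude $a_\theta$ must therefore be defined by a tolerance $0<\theta<1$, through $\sup_qD=\theta$.

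*Frequencies below $2\Delta/\hbar$.* In the central part $S_0+S_1$ is an even, concave function of $\delta$. On the flanks it increases with $|\delta|$. Its minimum therefore lies at $|\delta|=\hbar\omega-\Delta$ and equals $S(2\hbar\omega-\Delta)$. At this point the first upper bound in Eq. (17) is attained, by Eq. (14). For $\Delta<\hbar\omega<2\Delta$ and every recombination rate we obtain
$$\max_qD=\frac1{1+a^2\nu_0\mathcal V\sqrt{\hbar\omega(\hbar\omega-\Delta)}}\,,\tag{18}$$
and hence
$$\boxed{\;a_\theta^2=\frac{\theta^{-1}-1}{\nu_0\mathcal V\sqrt{\hbar\omega(\hbar\omega-\Delta)}}\;}\tag{19}$$

*The center of the step.* At $\delta=0$ the lower bound in Eq. (17) is an equality. In terms of the modified Bessel function $I_{b-1}$,
$$1-\frac{2\langle Q\rangle}{e}\bigg|_{Q_g=e/2}=\frac1{Y_b(X)}=\frac{(bX)^{(b-1)/2}}{\Gamma(b)\,I_{b-1}(2\sqrt{bX})},\qquad X=a^2\nu_0\mathcal V\sqrt{\hbar^2\omega^2-\Delta^2}.\tag{20}$$
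For every $b>0$ one has $\ln Y_b\sim2\sqrt{bX}$ as $X\to\infty$. The decay at the center is thus exponential in $a$. The algebraic law $1/(1+X)$ arises there only for instantaneous recombination.

*Frequencies above $2\Delta/\hbar$.* Now there are no flanks, and $S_{\min}\ge S(\hbar\omega-\Delta)>0$ at every gate charge under consideration. Equations (17) and (20) give
$$\frac1{Y_b(X)}\le\sup_qD\le\exp\Big[-\tfrac12\Big(\sqrt{b^2+4b\,a^2\nu_0\mathcal V\sqrt{\hbar\omega(\hbar\omega-2\Delta)}}-b\Big)\Big].\tag{21}$$
Both sides decay exponentially in $a$. As $\theta\to0$, the amplitude $a_\theta$ grows in proportion to $\ln(1/\theta)$, up to constant factors. Below $2\Delta/\hbar$ it grows as $\theta^{-1/2}$.

## V. Finite Box with Irradiation

The limit of Sec. III uses relaxation to the gap edge, which is incomplete in a real island. We now derive two bounds without it.

### A. Arbitrary gate charge

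Let $0<a\le1$. The phonon rates may now be arbitrary constants, subject to Pauli blocking, and may include upward scattering and pair breaking. We run one box in each sector and couple them, using the basic coupling of interacting particle systems [18]. The pair of boxes will always be of one of two types:

- Type I: the charges agree and the occupations differ in exactly one level.
- Type II: the occupations agree and the charges differ by one.

Each phonon process is attempted in both boxes at the same instant and is carried out wherever the occupations permit. Type II is clearly preserved.

In type I, let the boxes differ at level $k$, and consider an attempt involving $k$ and $j$. Either it fails in both boxes, or it succeeds in exactly one. In the second case it changes both $x_k$ and $x_j$ there, so the difference moves to $j$. Attempts not involving $k$ act identically. Type I is therefore preserved too.

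For each level and direction, tunneling is performed in both boxes together at the smaller of the two rates. The excess rate acts on one box alone. Joint jumps preserve the type.

In type I the rates differ only at level $k$. The excess is an escape from $k$ and leads to type II. Summed over both directions, its rate is at most $2\gamma$.

In type II let the charges be $n$ and $n+1$, and put $u=E_{n+1}-E_n$. Since $F$ is nonincreasing, the excess raises the lower charge or lowers the upper one. It therefore always leads to type I. With $\sigma_k=1-2x_k$ and $\phi(E)=F(E)-F(E+2E_C)\ge0$, its total rate is at least
$$\gamma\sum_k\big[\phi(\sigma_k\epsilon_k+u)+\phi(\sigma_k\epsilon_k-u)\big]\ \ge\ \gamma\sum_k\phi\big(\sigma_k(\epsilon_k-|u|)\big).$$
The charge cutoff can only increase the excess.

Consider a level with $|u|<\epsilon_k<|u|+\hbar\omega$. Since $\hbar\omega<2E_C$, its term on the right contains $J_1^2$ if the level is empty and $J_0^2\ge J_1^2$ if it is occupied. Type II is thus left at a rate of at least $\gamma J_1^2M_*$. Here $M_*$ is the smallest number of levels in an interval $(E,E+\hbar\omega)$ with $0\le E\le2n_{\max}E_C$. For the continuum spectrum in Eq. (1), $M_*=M(\hbar\omega)$.

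In a stationary state of the pair, the currents between the two types balance. The probability $P_{\rm II}$ of type II therefore obeys $J_1^2M_*P_{\rm II}\le2(1-P_{\rm II})$. The marginals are the stationary states of the two sectors, so $|D|\le P_{\rm II}$. Hence, at every gate charge,
$$|D(q)|\le\frac{2}{2+J_1^2(a)\,M_*}.\tag{22}$$
This includes all photon orders and all retained charge states. By Eq. (18), the bound is optimal up to a constant factor for $\Delta<\hbar\omega<2\Delta$.

### B. Center of the step

We return to the rates (4), take $q=1/2$ and $\hbar\omega\le E_C$, and keep only one-photon processes. That is, we set $F(E)=p$ for $0<E<\hbar\omega$, $F(E)=0$ for $E\ge\hbar\omega$, and $F(-E)=1-F(E)$, with $p\simeq a^2/4<1/2$.

Starting from its ground state, the box then stays in $n\in\{0,1\}$ and uses only the $M$ levels below $\hbar\omega$. Tunneling fills each level at the rate $\gamma p$ and empties it at the rate $\gamma(1-p)$. Also $D=\langle(-1)^N\rangle$.

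We turn this alternating average into a probability by the thinning relation between annihilating and coalescing particles [19,20]. Here the relation must accommodate Pauli blocking and downward scattering.

For one level let $e_0,e_1$ be the distributions "empty" and "occupied". Define $\hat e_0=e_0$ and $\hat e_1=(e_0+e_1)/2$. For $\xi\in\{0,1\}^M$ let $\hat e_\xi$ be the corresponding product distribution.

Tunneling relaxes each level at the rate $\gamma$ toward $(1-2p)\hat e_0+2p\,\hat e_1$. In the new basis this is filling at the rate $2\gamma p$ and emptying at the rate $\gamma(1-2p)$.

For two levels, ordered as (higher $k$, lower $j$), the phonon part $L$ of the master equation annihilates $\hat e_{00}$ and $\hat e_{01}$. On the other two basis elements it acts as
$$\begin{aligned}L\hat e_{10}&=W_{kj}(\hat e_{01}-\hat e_{10}),\\
L\hat e_{11}&=\tfrac14W_{kj}(e_{01}-e_{10})+\tfrac14R_{jk}(e_{00}-e_{11})\\
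&=\tfrac12(R_{jk}+W_{kj})(\hat e_{01}-\hat e_{11})+\tfrac12(R_{jk}-W_{kj})(\hat e_{10}-\hat e_{11}).\end{aligned}$$
Because $R_{jk}\ge W_{kj}$, all these rates are nonnegative. They define a Markov chain for $\xi$ in which two particles merge into one at the total rate $R_{jk}$.

If $P(\xi)$ is the stationary law of this chain, then $\sum_\xi P(\xi)\hat e_\xi$ is the stationary law of the box. The mean parity of $\hat e_\xi$ is zero unless $\xi=0$. Thus $D=P(0)$.

The particle number of $\xi$ changes only in unit steps. Its probabilities $P_N$ therefore satisfy
$$2\gamma p(M-N)P_N=(N+1)\big[\gamma(1-2p)+\tfrac12N\bar R_N\big]P_{N+1},$$
where $\bar R_N$ is a conditional average of the $R_{jk}$. By Eq. (4), $R\le\bar R_N\le\chi R$ with $\chi=(1+\hbar^2\omega^2/\Delta^2)/2$. Iterating this relation and using $\sum_NP_N=1$ gives
$$\frac1{K(b)}\le D(\tfrac12)\le\frac1{K(b/\chi)},\qquad K(b)=\sum_{N=0}^M\binom MN\prod_{i=0}^{N-1}\frac{2p}{1-2p+i/b}.\tag{23}$$
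For large $M$ at fixed $X=2pM$, one has $K(b)\to Y_b(X)$. Incomplete relaxation can thus change Eq. (20) by no more than the replacement $b\to b/\chi$.

## VI. Discussion

Consider the parameters of Ref. [5], namely $\hbar\omega=1.25\Delta$ and $\mathcal N=10^4$. (The figure captions there print $10^{-4}$, which I take to be a misprint.) Equation (18) becomes
$$\max_qD=(1+5.6\times10^3a^2)^{-1}.$$
This is about 2% at $a=0.1$. It explains the numerical cross-over of Ref. [5] and shows that this amplitude, taken as a property of the whole characteristic, does not depend on the assumption of instantaneous recombination.

The criterion used there does depend on that assumption. At the center $X=7.5\times10^3a^2$, and instantaneous recombination gives $D=1/76$ at $a=0.1$. The rates measured in Ref. [10] correspond to $b\approx40$. Equation (20) then reaches $1/76$ already at $X\approx4.55$, that is, at $a\approx0.025$, or one sixteenth of the power. The uncertainty $\chi=1.28$ in Eq. (23) shifts this amplitude by less than 1%. At the same amplitude Eq. (18) still gives $\max_qD\approx0.23$. The step is then centered to about one percent while the staircase remains clearly 2e-periodic.

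The two regions of gate charge also measure different things. The flanks determine $a^2\nu_0\mathcal V$ independently of the phonons. The center then determines $b$, and so the ratio of escape to recombination rate follows from stationary charge measurements alone.

The results hold within the rate model of Sec. II, which assumes a classical field and tunneling rates small compared with $\omega$. Andreev reflection and branch imbalance are omitted. Direct pair breaking inside the island, which becomes possible for $\hbar\omega>2\Delta$, is covered only by Eq. (22). The large-amplitude laws of Sec. IV refer to $a^2\mathcal N\gg1$ after the limit $\mathcal N\to\infty$, and no rate of convergence to that limit has been proved. For $\hbar\omega>2\Delta$, Eq. (21) establishes exponential decay but does not fix the constant in the exponent.
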